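\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\sml}{\mathrm{sml}}
\newcommand{\unf}{\mathrm{unf}}
\newcommand{\nil}{\mathrm{nil}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On Sums of Two Dense Sets of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if $A$ and $B$ each contain a fixed positive proportion of the first $N$ squares, and $N$ is large, then $|A+B|\geq c|A||B|/\sqrt{\log N}$. The constant $c$ does not depend on the proportion, and the bound is best possible at every density. We also show that almost every sum of two squares can be written as $a^2+b^2$ with $a$ and $b$ in a prescribed dense set, provided that the set does not correlate on progressions with the phases $e(\theta a^2)$. The proofs combine a pseudorandom majorant on the Gaussian integers and quadratic Fourier analysis with an inequality for sums of squares in the $p$-adic integers.
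\end{abstract}

\section{Introduction}

Let $\square_N=\{1,4,\dots,N^2\}$, and let $S$ be the set of positive integers which are sums of two squares. Landau \cite{Lan} showed that the number of elements of $S$ up to $X$ is asymptotic to a constant times $X/\sqrt{\log X}$. Thus $|\square_N+\square_N|$ has order $N^2/\sqrt{\log N}$. It is a long-standing problem to decide how small the sumset of a \emph{subset} of the squares can be. Ruzsa conjectured that $|A+A|\gg_\eps|A|^{2-\eps}$ for every finite set of squares, and Chang \cite{Cha} made the corresponding conjecture for the additive energy. Cilleruelo and Granville \cite{CG} survey these questions.

For subsets of $\square_N$, the divisor bound gives $|A+B|\geq|A||B|N^{-o(1)}$. A conjecture of Bourgain \cite{Bou} on the $\Lambda(4)$ constant of the squares, which reduces the loss to a power of $\log N$, has very recently been proved \cite{L4a,L4b,L4c}. By \cite{L4a}, the $\Lambda(4)$ constant of $\square_N$ has order $(\log N)^{1/4}$. With the Cauchy--Schwarz inequality this gives the following.

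\begin{theorem}[see \cite{L4a}]\label{energy}
All sets $A,B\subset\square_N$ satisfy $|A+B|\gg|A||B|/\log N$.
\end{theorem}

The additive energy of $\square_N$ has order $N^2\log N$, so no energy estimate can recover Landau's exponent $1/2$. Our main theorem recovers it for all sets of positive relative density, and so determines the least possible order of their sumsets. We know of no earlier bound with this exponent, even with a constant depending on the density.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $\delta>0$ and $N\geq N_0(\delta)$. If $A,B\subset\square_N$ and $|A|,|B|\geq\delta N$, then
\begin{equation}\label{mainbound}
|A+B|\geq c\,\frac{|A||B|}{\sqrt{\log N}}.
\end{equation}
\end{theorem}

\begin{remark}
Taking $A=B=\square_{\lceil\delta N\rceil}$ shows that (\ref{mainbound}) is sharp for every $\delta$, apart from the value of $c$. It follows from the theorem that if $A$ has lower relative density $\delta$ in the squares, then $A+A$ has lower relative density $\gg\delta^2$ in $S$. Our proof gives no useful bound for $N_0(\delta)$, and we leave open whether (\ref{mainbound}) holds for sparse sets.
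\end{remark}

With five or more summands, dense sets of squares can be studied through the exponential sums $\sum f(a)e(\theta a^2)$ and a restriction estimate, as in the work of Browning and Prendiville \cite{BP}. This approach is not available for two summands, whose sums have density zero. We show that the same exponential sums nevertheless control the binary problem.

Let $r(n)$ be the number of $z\in\Z[i]$ with $|z|^2=n$. For $F:\Z[i]\to\C$ and $n\in S$ put
$$\langle F\rangle_n=\frac1{r(n)}\sum_{|z|^2=n}F(z).$$
Given functions $f,g$ on $[N]=\{1,\dots,N\}$, extended by zero to $\Z$, write $(f\otimes g)(a+bi)=f(a)g(b)$. Define
$$\|f\|_{\lin}=\sup_P\frac1N\Big|\sum_{a\in P}f(a)\Big|,\qquad \|f\|_{\sq}=\sup_{P,\,\theta}\frac1N\Big|\sum_{a\in P}f(a)e(\theta a^2)\Big|,$$
where $P$ runs over arithmetic progressions, $\theta$ runs over $\R$, and $e(x)=e^{2\pi ix}$.

\begin{theorem}\label{transfer}
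For every $\eps>0$ there is an $\eta>0$ such that the following holds for all large $N$ and all $f,g:[N]\to\C$ bounded by $1$.
\begin{itemize}
\item[(i)] If $\|f\|_{\sq}\leq\eta$, then $\sum_{n\in S}|\langle f\otimes g\rangle_n|\leq\eps N^2/\sqrt{\log N}$.
\item[(ii)] If $\|f\|_{\lin}\leq\eta$, then $\big|\sum_{n\in S}\langle f\otimes g\rangle_n\big|\leq\eps N^2/\sqrt{\log N}$.
\end{itemize}
\end{theorem}

The phases in (i) cannot be omitted. If $f(a)=g(a)=e(\sqrt2a^2)$, then $\|f\|_{\lin}=o(1)$, while $|\langle f\otimes g\rangle_n|=1/4$ for every nonsquare $n\in S$ up to $N^2$.

Note that $\langle f\otimes g\rangle_n=\langle g\otimes f\rangle_n$. Applying (i) to the two terms of $1_E\otimes1_E-\delta\otimes\delta=(1_E-\delta)\otimes1_E+\delta\otimes(1_E-\delta)$ therefore gives the next statement.

\begin{corollary}\label{almostall}
Let $\delta>0$, and let $E$ be a set of positive integers with $\|(1_E-\delta)1_{[N]}\|_{\sq}\to0$ as $N\to\infty$. Then, outside a subset of relative density zero in $S$, a proportion $\delta^2+o(1)$ of the representations $n=a^2+b^2$ with $a,b\geq1$ have $a,b\in E$.
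\end{corollary}

For example, the Liouville function is Gowers uniform (see \cite{FH}). So almost every sum of two squares is $a^2+b^2$ where $a$ and $b$ both have an odd number of prime factors.

The obvious way to use Theorem \ref{transfer}(ii) is through the inequality $|A+B|\geq\sum1/r(a^2+b^2)$, the sum being over $a^2\in A$ and $b^2\in B$ with $a,b\geq1$. This does not give an absolute constant. Let $m$ be a product of $k$ distinct primes congruent to $1$ modulo $4$, let $\iota^2\equiv-1\pmod m$, and take $a\equiv1$ and $b\equiv\iota\pmod m$. Then $m$ divides every $a^2+b^2$, which inflates $r(a^2+b^2)$ by about $2^k$. The extra representations, however, usually lie in other residue classes. To exploit this we need a functional form of the following local estimate.

\begin{theorem}\label{modm}
There is an absolute constant $c>0$ such that, if every prime factor of $m$ is congruent to $1$ modulo $4$ and $X,Y\subset\Z/m\Z$, then
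$$|\{x^2+y^2:x\in X,\ y\in Y\}|\geq c|X||Y|/m.$$
\end{theorem}

This too is sharp, as one sees by taking $m=d^2$ and letting $X=Y$ consist of the multiples of $d$.

\section{Notation and an outline of the proof}

We write $\E$ for an average and $\|x\|$ for the distance from $x$ to $\Z$. Implied constants are absolute unless a subscript indicates otherwise. For $f:[N]\to\C$ we put $\|f\|_2^2=\E_{a\in[N]}|f(a)|^2$, and $\|f\|_{U^3}$ is the normalized Gowers norm on $[N]$. A Gaussian integer is \emph{primitive} if its real and imaginary parts are coprime. A prime $p$ is \emph{split} if $p\equiv1\pmod4$, and $p\,\|\,n$ means $v_p(n)=1$. We set
$$\sigma_N=|S\cap[1,N^2]|\asymp N^2/\sqrt{\log N}.$$
Unique factorization in $\Z[i]$ gives $r(n)=4\prod_{p\text{ split}}(1+v_p(n))$ for $n\in S$, and
\begin{equation}\label{mult}
\langle F\rangle_{mn}=\E_{|u|^2=n}\,\E_{|v|^2=m}F(uv)\qquad\text{for coprime }m,n\in S.
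\end{equation}

The $p$-adic integers $\Z_p$ carry Haar probability measure, and $\widehat\Z=\prod_p\Z_p$. We need a second measure $\rho=\prod_p\rho_p$ on $\widehat\Z$. For split $p$, $\rho_p$ is Haar measure. For all other $p$, $\rho_p$ is the image of Haar measure on $\Z_p^2$ under $(a,b)\mapsto a^2+b^2$.

\begin{lemma}\label{prachar}
The measure giving mass $1/\sigma_N$ to each point $(n/N^2,n)$, for $n\in S\cap[1,2N^2]$, converges weakly to $dt\,d\rho$ on $[0,2]\times\widehat\Z$. In particular, for any fixed finite set of split primes, the events $p\,\|\,n$ are asymptotically independent in $S$ and have probabilities $(p-1)/p^2$.
\end{lemma}

\begin{proof}
Fix a finite set of primes containing $2$, and write $n=dn'$ where $d$ is the part of $n$ composed of these primes. Then $n\in S$ if and only if $d,n'\in S$. By Prachar's extension \cite{Pra} of Landau's theorem, the numbers $n'$ have counting function asymptotic to a constant times $X/\sqrt{\log X}$. They are equidistributed in $(1+4\Z_2)\times\prod_{p\neq2}\Z_p^\times$, the product being over our set of primes. Hence each $d$ occurs with limiting frequency proportional to $1/d$, and by Landau's theorem large values of $d$ are negligible. In the limit the valuations $v_p(n)$ are therefore independent, with probabilities proportional to $p^{-v_p(n)}$ on the permitted values, and the unit parts are uniform. This describes $\rho$.
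\end{proof}

The proof runs as follows. In Section 3 we use (\ref{mult}) to extract from an average over a circle an average over boundedly many dilates $F(uv)$. This is a form of the device of Daboussi and K\'atai \cite{Kat}. The remaining variable $u$ carries the weight $1/r(|u|^2)$, which we remove with a pseudorandom majorant in the manner of Green and Tao \cite{GT1}. Majorants related to sums of two squares were constructed by Matthiesen \cite{Mat}.

In Section 4 we show that the dilates of $f\otimes g$ are nearly orthogonal unless $f$ has the structure excluded in Theorem \ref{transfer}. Dilates of nilsequences were studied for related purposes by Frantzikinakis and Host \cite{FH} and, over $\Z[i]$, by Sun \cite{Sun}. Green and Sawhney \cite{GS} controlled bilinear sums of the weights $f\otimes g$ by Gowers norms.

Section 5 contains the local inequality. In Section 6 we pass to a limit and deduce Theorem \ref{main} from it. Reducing a sumset bound to a local problem involving all residue classes at once is a technique used for the primes by Chipeniuk and Hamel \cite{CH} and by Matom\"aki \cite{Mk}.

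\section{Averages over circles and a pseudorandom majorant}

In this section we deduce Theorem \ref{transfer} from a statement in which $r(n)$ does not appear. A \emph{$Q$-block} is a nonempty set $V$ of primitive Gaussian integers with norms in $[Q,2Q]$, where $Q\geq1$. To it we attach the seminorm
$$\|F\|_V=\Big(\frac Q{N^2}\sum_{u\in\Z[i]}\big|\E_{v\in V}F(uv)\big|^2\Big)^{1/2}.$$

\begin{proposition}\label{dilates}
Let $\eps>0$, and let $\Phi:\mathbb N\to\mathbb N$ be any function. There exist $\eta>0$, $K_0$ and $N_0$ such that, for every $N\geq N_0$ and all $f,g:[N]\to[-1,1]$, there is a $K\leq K_0$ with the following property. Let $V$ be a $Q$-block with $|V|\geq K$ and $Q\leq\Phi(K)$. Then $\|f\otimes g\|_V\ll\eps$, provided that either
\begin{itemize}
\item[(a)] $\|f\|_{\sq}\leq\eta$, or
\item[(b)] $\|f\|_{\lin}\leq\eta$, and no norm is shared by more than $8$ elements of $V$.
\end{itemize}
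\end{proposition}

The proposition is proved in Section 4. To apply it we need two lemmas.

Let $w$ be a large constant, let $y=N^{1/(\log w)^2}$, and let $\mathcal P$ be the set of split primes in $(w,y]$. For split $p$, the proportion of $u\in\Z[i]$ for which $p$ divides $|u|^2$ is $\delta_p=(2p-1)/p^2$. Define
$$\nu(u)=2^{-\#\{p\in\mathcal P\,:\,p\text{ divides }|u|^2\}}\prod_{p\in\mathcal P}(1-\delta_p/2)^{-1}.$$
The formula for $r(n)$ and Mertens' theorem give
\begin{equation}\label{major}
\frac1{r(|u|^2)}\ll\frac{(\log w)^{3/2}}{\sqrt{\log N}}\,\nu(u)\qquad(u\neq0).
\end{equation}
Call $v$ \emph{admissible} if the reciprocals of the primes dividing $|v|^2$ have sum at most $1/w$.

\begin{lemma}\label{pseudo}
Let $v,v'$ be admissible, with norms in $[Q,2Q]$, and let $F=f\otimes g$ with $f,g:[N]\to[-1,1]$. If $N$ is large in terms of $w$ and $Q$, then
$$\sum_u(\nu(u)-1)F(uv)F(uv')\ll w^{-1/16}N^2/Q.$$
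\end{lemma}

\begin{proof}
The four factors $f(\re uv)$, $g(\im uv)$, $f(\re uv')$, $g(\im uv')$ are invariant under translation of $u$ by $d_1=i\bar v$, $d_2=\bar v$, $d_3=i\bar v'$, $d_4=\bar v'$ respectively. Put $H=\lfloor N^{1/4}\rfloor$, replace $u$ by $u+\sum_jh_jd_j$, and average over $h\in[H]^4$. We may then restrict $u$ to the box $\mathcal B$ defined by $|\re u|,|\im u|\leq2N/\sqrt Q$. The $j$th factor is independent of $h_j$, so four applications of Cauchy--Schwarz bound our sum by
$$|\mathcal B|\Big(\E_{u\in\mathcal B}\,\E_{h^0,h^1\in[H]^4}\prod_{\omega\in\{0,1\}^4}(\nu(u_\omega)-1)\Big)^{1/16},\qquad u_\omega=u+\sum_jh_j^{\omega_j}d_j.$$
It suffices to show that, for each $J\subset\{0,1\}^4$,
\begin{equation}\label{linforms}
\E\prod_{\omega\in J}\nu(u_\omega)=1+O(1/w).
\end{equation}

For $\omega\in J$ let $\mathcal P_\omega$ be independent uniformly random subsets of $\mathcal P$. The power of $2$ in $\nu(u_\omega)$ is the probability that no prime of $\mathcal P_\omega$ divides $|u_\omega|^2$. Once the sets $\mathcal P_\omega$ are fixed, we are sifting a box in $\Z^{10}$ with all sides at least $H$, and each $p\in\mathcal P$ removes a proportion $\kappa_p\leq32/p$ of the residue classes. For squarefree $d\leq H$, the proportion of the box removed by all $p\mid d$ is $\prod_{p\mid d}\kappa_p+O(d/H)$.

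Apply the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} at level $N^{1/16}=y^s$, where $s=(\log w)^2/16$. The surviving proportion is
$$(1+O(e^{-s}))\prod_{p\in\mathcal P}(1-\kappa_p)+O(N^{-1/8}),$$
and $e^{-s}\ll1/w$. Averaging over the $\mathcal P_\omega$ turns the product into $\prod_p\beta_p$. Here $\beta_p$ is the mean of $2^{-\#\{\omega\in J\,:\,p\text{ divides }|u_\omega|^2\}}$ when all variables are uniform modulo $p$.

Suppose that $p$ does not divide $|vv'|^2$. If $\omega\neq\omega'$, then some variable $h_j^{\omega'_j}$ occurs in $u_{\omega'}$ but not in $u_\omega$, and its coefficient is invertible modulo both Gaussian primes above $p$. So $p$ divides both $|u_\omega|^2$ and $|u_{\omega'}|^2$ with probability $O(p^{-2})$. Hence
$$\beta_p=(1-\delta_p/2)^{|J|}(1+O(p^{-2})).$$
For the other primes the same formula holds with $O(1/p)$ in place of $O(p^{-2})$. Since $v$ and $v'$ are admissible, (\ref{linforms}) follows.
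\end{proof}

\begin{lemma}\label{remove}
Let $V$ be a $Q$-block of admissible elements, and let $F$ be as in Lemma \ref{pseudo}. If $N$ is large in terms of $w$ and $Q$, then
$$\sum_{u\neq0}\frac{|\E_{v\in V}F(uv)|}{r(|u|^2)}\ll(\log w)^{3/4}\big(\|F\|_V+w^{-1/32}\big)\frac{\sigma_N}Q.$$
\end{lemma}

\begin{proof}
Only $u$ with $|u|^2\leq2N^2/Q$ contribute, and the sum of $1/r(|u|^2)$ over these $u$ is $O(\sigma_N/Q)$. By Cauchy--Schwarz and (\ref{major}), the square of the left side is
$$\ll\frac{\sigma_N}Q\cdot\frac{(\log w)^{3/2}}{\sqrt{\log N}}\sum_u\nu(u)\big|\E_{v\in V}F(uv)\big|^2.$$
By Lemma \ref{pseudo} the last sum equals $(\|F\|_V^2+O(w^{-1/16}))N^2/Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Both seminorms are invariant under conjugation, so we may take $f$ and $g$ real. It is enough to prove the bounds with $O(\eps\sigma_N)$ on the right. Put $F=f\otimes g$, and fix a large $w$ with $(\log w)^{3/4}w^{-1/32}\leq\eps$. We apply Proposition \ref{dilates} with $w^{-1/32}$ in place of $\eps$, and with a function $\Phi$ specified below. By Lemma \ref{remove}, every admissible block covered by the proposition satisfies
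\begin{equation}\label{blockbound}
\sum_{u\neq0}\frac{|\E_{v\in V}F(uv)|}{r(|u|^2)}\ll\frac{\eps\sigma_N}Q.
\end{equation}

For a finite set $\mathcal Q$ of split primes, put $\lambda(\mathcal Q)=\sum_{p\in\mathcal Q}1/p$ and $\omega_{\mathcal Q}(n)=\#\{p\in\mathcal Q:p\,\|\,n\}$. By Lemma \ref{prachar}, the limiting distribution of $\omega_{\mathcal Q}$ on $S$ has mean $\lambda(\mathcal Q)+O(1)$ and variance at most $\lambda(\mathcal Q)$.

(i) Given $K$, choose disjoint finite sets $\mathcal Q_1,\dots,\mathcal Q_K$ of split primes exceeding $Kw$. Let $\mathcal M$ be the set of products $p_1\cdots p_K$ with $p_j\in\mathcal Q_j$, and put $\lambda=\sum_{m\in\mathcal M}1/m=\prod_j\lambda(\mathcal Q_j)$. We make each $\lambda(\mathcal Q_j)$ so large that $\prod_j\omega_{\mathcal Q_j}(n)\geq\lambda/2$ for all but $\eps\sigma_N$ of the $n\in S$ up to $2N^2$. Set $\Phi(K)=\max\mathcal M$.

For $m\in\mathcal M$, the elements of norm $m$ form an admissible $m$-block $V_m$ of size $2^{K+2}$. By (\ref{mult}) and case (a),
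$$\sum_{n\in S}|\langle F\rangle_n|\leq\eps\sigma_N+\frac2\lambda\sum_{m\in\mathcal M}\sum_{u\neq0}\frac{|\E_{v\in V_m}F(uv)|}{r(|u|^2)}\ll\eps\sigma_N.$$

(ii) Given $K$, let $\mathcal Q$ be the set of split primes in a union of consecutive dyadic intervals $(Q,2Q]$. We choose these so that each has $Q\geq w$ and contains at least $K$ split primes, and so that $\lambda=\lambda(\mathcal Q)\geq1+\eps^{-2}$. Let $\Phi(K)=\max\mathcal Q$.

Inserting the factor $\omega_{\mathcal Q}(n)/\lambda$ changes $\sum_n\langle F\rangle_n$ by $O(\eps\sigma_N)$. Write $n=pn'$ and use (\ref{mult}). Dropping the condition $p\nmid n'$ then costs $O(\sigma_N\sum_{p>w}p^{-2})$, so
$$\sum_{n\in S}\langle F\rangle_n=\frac1\lambda\sum_{u\neq0}\frac1{r(|u|^2)}\sum_{p\in\mathcal Q}\E_{|v|^2=p}F(uv)+O(\eps\sigma_N).$$
The $v$ whose norm is a split prime in $(Q,2Q]$ form an admissible block $V$ as in case (b). By (\ref{blockbound}), this block contributes $O(\eps\sigma_N|V|/(\lambda Q))$. The sum of $|V|/Q$ over the dyadic intervals is $O(\lambda)$, and (ii) follows.
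\end{proof}

\section{Dilates of product functions}

The purpose of this section is to prove Proposition \ref{dilates}. We fix $0<\eps<1$ and allow the constants in $O_M(\cdot)$ to depend on it. For $v,v'\in V$ we will be studying the four linear forms
$$L_1(u)=\re uv,\quad L_2(u)=\im uv,\quad L_3(u)=\re uv',\quad L_4(u)=\im uv'.$$
Since $v$ and $v'$ are primitive, these are pairwise non-proportional unless $v$ and $v'$ are associates.

We use four standard results, with the terminology of \cite{GT3,GT4}.

\medskip
\noindent\textbf{Regularity} (\cite[Theorems 1.2 and 1.11]{GT3}). Let $\mathcal F$ be a growth function and let $N$ be large. There are $M=O_{\eps,\mathcal F}(1)$, an integer $q\leq M$, and a filtered nilmanifold $G/\Gamma$ of degree at most $2$ and complexity at most $M$, for which
$$f=f_{\nil}+f_{\sml}+f_{\unf}.$$
All three terms are $O(1)$ pointwise, $\|f_{\sml}\|_2\ll\eps$, and $\|f_{\unf}\|_{U^3}\leq1/\mathcal F(M)$. The term $f_{\nil}(a)$ is an $O(M)$-Lipschitz function of $(\gamma(a)\Gamma,\ a\bmod q,\ a/N)$. Here $\gamma$ is a polynomial sequence satisfying
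\begin{equation}\label{equid}
\Big|\sum_{a\in P}\Big(\Psi(\gamma(a)\Gamma)-\int_{G/\Gamma}\Psi\Big)\Big|\leq\frac{N\|\Psi\|_{\rm Lip}}{\mathcal F(M)}
\end{equation}
for all Lipschitz $\Psi$ and all progressions $P\subset[N]$ of difference $q$. The same holds for $g$, with the same $M$, $q$ and $G/\Gamma$, and with $\gamma(N+\cdot)$ in place of $\gamma$.

To obtain this version for two functions, apply the regularity lemma to the concatenation of $(1+f)/2$ and $(1+g)/2$ on $[2N]$. Restriction to an interval preserves smallness of the $U^3$ norm, at the cost of changing $\mathcal F$. The estimate (\ref{equid}) is the counting lemma for the single form $a\mapsto a$.

\medskip
\noindent\textbf{The generalized von Neumann theorem} (\cite[Proposition 7.1]{GT2}). Fix four pairwise non-proportional integer linear forms $L_j$ on $\Z^2$, and let $h_1,\dots,h_4$ be bounded functions supported on $[N]$. Then $N^{-2}\sum_u\prod_jh_j(L_j(u))$ tends to $0$, uniformly, as $\min_j\|h_j\|_{U^3}\to0$ and $N\to\infty$.

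\medskip
\noindent\textbf{The quantitative Leibman theorem} (\cite[Theorem 2.9]{GT4}). Fix a filtered nilmanifold and $\tau>0$. Suppose that a polynomial orbit $(\gamma'(t)\Gamma')_{t\in[N']}$ is not $\tau$-equidistributed. Then there is a nontrivial horizontal character $\zeta$ of bounded size with $\|\zeta(\gamma'(t))-\zeta(\gamma'(t-1))\|\ll1/N'$ on $[N']$. The bounds depend only on $\tau$ and the filtered nilmanifold.

\medskip
\noindent\textbf{Weyl's inequality} (see \cite[\S1.1]{Tao}). Let $W$ be a real polynomial of degree at most $2$ in two variables. Suppose that the sum of $e(W)$ over the points of a coset of $q\Z^2$ in a convex subset of $[-2N,2N]^2$ has modulus at least $\tau N^2$. Then there is a positive integer $\ell\ll_{\tau,q}1$ such that $\|\ell c\|\ll_{\tau,q}N^{-j}$ whenever $c$ is the coefficient in $W$ of a monomial of degree $j\geq1$.

\medskip
Let $G_2$ be the second group of the filtration of $G$; it is central and contains $[G,G]$. The image of $\gamma(a)$ in the torus $G/G_2\Gamma\cong(\R/\Z)^d$ has the form $\alpha_0+a\alpha$. Apply (\ref{equid}) to characters of this torus, on a progression of length about $N/(10qT)$. If $\mathcal F(M)$ is large in terms of $M$ and a parameter $T$, we find that
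\begin{equation}\label{irr}
\|k\cdot\alpha\|>T/N\qquad\text{for all }k\in\Z^d\text{ with }0<|k|\leq T.
\end{equation}

Next we break $f_{\nil}$ into simple pieces. Divide $[N]$ into $O_M(1)$ progressions $P$ of difference $q$, short enough that freezing the argument $a/N$ on each costs $O(\eps)$. Then use Fej\'er kernels on the torus $G_2/(G_2\cap\Gamma)$. This approximates $f_{\nil}$ uniformly, to within $O(\eps)$, by a linear combination of $O_M(1)$ functions
$$\chi(a)=1_P(a)\Psi(\gamma(a)\Gamma)$$
with coefficients $O_M(1)$. We call these functions \emph{atoms}. Each $\Psi$ is bounded by $1$, has Lipschitz norm $O_M(1)$, and has a vertical frequency $\xi$ of size $O_M(1)$. That is, $\xi:G_2\to\R$ is a homomorphism which is integral on $G_2\cap\Gamma$, and $\Psi(zx)=e(\xi(z))\Psi(x)$ for $z\in G_2$.

We call the atom \emph{abelian} if $\xi$ vanishes on $[G,G]$. In that case $\Psi$ is a function on the torus $G/[G,G]\Gamma$, and after a further approximation we may assume that it is a character of that torus. An abelian atom is then a constant multiple of
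$$1_P(a)e(\theta a^2+\varphi a),$$
where the real numbers $\theta,\varphi$ depend only on the character. We move the approximation errors into $f_{\sml}$. From now on $f_{\nil}$ is a combination of atoms, and it is still $O(1)$ pointwise. We treat $g$ in the same way.

Say that $v,v'$ are \emph{$D$-independent} if there is no nontrivial relation $\sum_jk_jL_j=0$ with integers $|k_j|\leq D$. Such a relation means that $(k_1-ik_2)v+(k_3-ik_4)v'=0$. So, given $v$, all but at most $(2D+1)^4$ choices of $v'$ are $D$-independent of it.

\begin{lemma}\label{atoms}
Let $\tau>0$. There are $D=D(M,\tau)\geq1$ and $R=R(M,\tau,Q)$ for which the following holds, if $\mathcal F(M)$ and $N$ are large in terms of $M$, $\tau$ and $Q$. Let $v,v'$ be $D$-independent elements of a $Q$-block, let $\chi$ and $\chi'$ be atoms of $f$ and $g$ respectively, and suppose that
\begin{equation}\label{corr}
\Big|\sum_u(\chi\otimes\chi')(uv)\overline{(\chi\otimes\chi')(uv')}\Big|>\frac{\tau N^2}Q.
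\end{equation}
Then $\chi$ is abelian, and its parameters satisfy $\|\ell\varphi\|\leq R/N$ for some $1\leq\ell\leq R$. If $|v|\neq|v'|$, we may also require $\|\ell\theta\|\leq R/N^2$.
\end{lemma}

It is essential that $D$ does not depend on $Q$.

\begin{proof}
The progressions in the atoms restrict $u$ to a convex subset of the disc $|u|^2\leq2N^2/Q$, and to certain cosets of $q\Z[i]$. Call the resulting set $U$, and note that $|U|\ll N^2/Q$.

Suppose first that at least one of the atoms is not abelian. Let $\Psi,\Psi'$ be their functions on $G/\Gamma$, with vertical frequencies $\xi,\xi'$. The function $\Psi\otimes\Psi'\otimes\overline\Psi\otimes\overline{\Psi'}$ on $(G/\Gamma)^4$ has vertical frequency $\Xi=(\xi,\xi',-\xi,-\xi')$. It descends to a function of mean zero on the nilmanifold of $G'=G^4/\ker\Xi$, with Lipschitz norm $O_M(1)$. There are $O_M(1)$ possibilities for this nilmanifold. Since $\Xi$ is nonzero on $[G,G]^4$, the image of $G_2^4$ in $G'$ equals $[G',G']$. Every horizontal character of $G'$ is therefore a character of $(G/G_2\Gamma)^4$, given by some $(k_1,\dots,k_4)\in(\Z^d)^4$.

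By $D$-independence there is a Gaussian integer $u_0=O_D(1)$ such that $L_1(u_0),\dots,L_4(u_0)$ satisfy no nontrivial integer relation with coefficients at most $D$ in modulus. Partition $U$ into $O_{M,D}(N)$ progressions of difference $qu_0$, and discard the short ones. By (\ref{corr}), on some progression of length $N'\gg_{M,D,\tau,Q}N$ the summand has mean $\gg\tau$ in modulus.

Apply the quantitative Leibman theorem on $G'$ to this progression. We obtain $(k_1,\dots,k_4)\neq0$, of size bounded in terms of $M$ and $\tau$ alone, such that
$$\|k\cdot\alpha\|\ll_{M,D,\tau,Q}1/N,\qquad\text{where }k=q\sum_jL_j(u_0)k_j.$$
Take $D$ larger than the bound on the $k_j$. Then $k\neq0$ by the choice of $u_0$, which contradicts (\ref{irr}) when $T$ is large.

Both atoms are therefore abelian, say with parameters $\theta,\varphi$ and $\theta',\varphi'$. The sum in (\ref{corr}) is the sum over $U$ of $e(W)$, where
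$$W=\theta(L_1^2-L_3^2)+\theta'(L_2^2-L_4^2)+\varphi(L_1-L_3)+\varphi'(L_2-L_4).$$
Weyl's inequality applies on one of the cosets making up $U$. The forms $L_1-L_3$ and $L_2-L_4$ are the real and imaginary parts of $u(v-v')$, so they are linearly independent. Hence some nonzero integer multiple of $\varphi$ is an integer combination of the linear coefficients of $W$, and all the integers involved are $O_Q(1)$. This gives the claim for $\varphi$.

The two quadratic forms in $W$ are
$$\tfrac12\big(|v|^2-|v'|^2\big)|u|^2\pm\tfrac12\re\big((v^2-v'^2)u^2\big).$$
Since $v'\neq\pm v$, they are linearly independent when $|v|\neq|v'|$. The same argument then applies to $\theta$, and we take a common multiple of the two values of $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dilates}]
The parameters are chosen in the following order. For each $M$ we take $\tau$ small in terms of $M$, then $D$ from Lemma \ref{atoms}, and then $K\geq\eps^{-2}$ with $((2D+1)^4+8)/K\leq\tau$. Now $Q\leq\Phi(K)$ is bounded in terms of $M$, and we fix one value of $R$ valid for all such $Q$. Next we take $\mathcal F(M)$ large in terms of all these quantities. The regularity lemma then bounds $M$, and hence $K$. Finally we choose $\eta$ small and $N_0$ large.

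If $v$ is primitive and $\re uv$ is given, then $\im uv$ lies in a single class modulo $|v|^2$, and likewise with the two parts exchanged. So any $h,h':[N]\to\C$ satisfy
\begin{equation}\label{L2}
\|h\otimes h'\|_V\ll\min\big(\|h\|_2\|h'\|_\infty,\ \|h\|_\infty\|h'\|_2\big).
\end{equation}
Suppose instead that $h,h'=O(1)$ and that one of them has $U^3$ norm at most $1/\mathcal F(M)$. Expand $\|h\otimes h'\|_V^2$ as an average over $v,v'$. Associate pairs contribute $O(1/K)$, and the generalized von Neumann theorem applies to the others. Thus $\|h\otimes h'\|_V\ll\eps$. These two observations give
\begin{equation}\label{tonil}
\|f\otimes g\|_V\leq\|f_{\nil}\otimes g_{\nil}\|_V+O(\eps).
\end{equation}

In case (a), call an atom of $f$ \emph{major} if it is abelian and $\|\ell\varphi\|\leq R/N$ for some $1\leq\ell\leq R$. In case (b), require also that $\|\ell\theta\|\leq R/N^2$. Write $f_{\nil}=f_1+f_2$, where $f_1$ collects the major atoms.

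Let $\chi$ be an atom of $f_2$ and $\chi'$ an atom of $g$. By Lemma \ref{atoms} and the choice of $K$, the inequality (\ref{corr}) holds for a proportion at most $\tau$ of the pairs $v,v'\in V$. Hence $\|\chi\otimes\chi'\|_V^2\ll\tau$. Summing over the atoms, we get $\|f_2\otimes g_{\nil}\|_V\leq\eps$ if $\tau$ is small enough in terms of $M$.

By (\ref{L2}) and (\ref{tonil}), it remains to show that $\|f_1\|_2\ll\eps$. We have
$$\|f_1\|_2^2=\E_{a\in[N]}(f-f_2-f_{\unf}-f_{\sml})(a)\overline{f_1(a)}.$$
Let $\chi$ be a major atom. Splitting into classes modulo $\ell$ and summing by parts shows that $\E f\bar\chi\ll_R\|f\|_{\sq}$ in case (a), and that $\E f\bar\chi\ll_R\|f\|_{\lin}$ in case (b). The correlation of $f_{\unf}$ with $\chi$ tends to zero as $\mathcal F(M)\to\infty$, because $\chi$ is a quadratic phase on a progression.

The function on $G/\Gamma$ defining an atom of $f_2$ is orthogonal to the character defining $\chi$. Indeed, it is either a different character or has a different vertical frequency. So $\E f_2\bar\chi\ll_M1/\mathcal F(M)$ by (\ref{equid}). With our choice of parameters, these estimates give $\|f_1\|_2^2\leq\eps^2+O(\eps)\|f_1\|_2$, and hence $\|f_1\|_2\ll\eps$.
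\end{proof}

\section{Sumsets of squares in the $p$-adic integers}

Let $\Omega_w=[0,1]\times\prod_{p\leq w}\Z_p$, with the product of Lebesgue and Haar measures. Let $\Omega'_w=[0,2]\times\prod_{p\leq w}\Z_p$, with the product of Lebesgue measure and the $\rho_p$. For $a,b\in\Omega_w$ we compute $a^2+b^2\in\Omega'_w$ coordinatewise. This section is devoted to the following inequality of Pr\'ekopa--Leindler type.

\begin{proposition}\label{local}
There is an absolute constant $c_0>0$ such that the following holds for every $w$. Let $f,g$ on $\Omega_w$ and $h$ on $\Omega'_w$ be bounded nonnegative Borel functions with
\begin{equation}\label{hyp}
h(a^2+b^2)\geq f(a)g(b)\qquad\text{for almost all }(a,b).
\end{equation}
Then $\int h\geq c_0\int f\int g$.
\end{proposition}

Theorem \ref{modm} is the case in which $w\geq m$ and $f,g,h$ are the indicator functions of $X$, of $Y$, and of the set of sums $x^2+y^2$ modulo $m$.

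The main work is at a single split prime. Simply integrating (\ref{hyp}) loses a factor there, because the class $0$ has about twice as many representations as the other classes modulo $p$. We need a loss which is summable over $p$.

\begin{lemma}\label{oneprime}
Let $p$ be split, and let $f,g,h$ be bounded nonnegative Borel functions on $\Z_p$ satisfying (\ref{hyp}). Then $\int h\geq c_p\int f\int g$, where $c_p=\max(1/10,\,1-48/p^2)$.
\end{lemma}

\begin{proof}
Put $\Delta(f,g,h)=\int h-c_p\int f\int g$. The functions $f_1(a)=f(pa)/p$, $g_1(b)=g(pb)/p$ and $h_1(n)=h(p^2n)/p^2$ also satisfy (\ref{hyp}). We will show that
\begin{equation}\label{descent}
\Delta(f,g,h)\geq\min\big(0,\Delta(f_1,g_1,h_1)\big).
\end{equation}
Iterating this $j$ times gives $\Delta(f,g,h)\geq-p^{-2j}\|f\|_\infty\|g\|_\infty$, which proves the lemma.

We may assume that $\int f=\int g=1$. Let $F,G,H$ be the functions on $\Z/p\Z$ obtained by averaging $f,g,h$ over residue classes. If $(x,y)\neq(0,0)$, the map $(a,b)\mapsto a^2+b^2$ carries the uniform measure on the class of $(x,y)$ to the uniform measure on the class of $x^2+y^2$. Therefore
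\begin{equation}\label{finitehyp}
H(x^2+y^2)\geq F(x)G(y)\qquad\text{for }(x,y)\neq(0,0).
\end{equation}
Let $M\geq1$ be the largest value taken by $F$ or $G$. By symmetry we may suppose that $M=F(x_0)$.

If $x_0\neq0$, then $\int h\geq M/2$, since $y\mapsto x_0^2+y^2$ is at most two-to-one. If $x_0=0$, put $s=F(0)/p=\int f_1$ and $t=G(0)/p=\int g_1$, so that $t\leq s\leq1$. Use (\ref{finitehyp}) with $x=0$ and $y\neq0$, and add the integral of $h$ over $p^2\Z_p$. This gives
$$\int h\geq\frac M2(1-t)+\int h_1.$$
Since $2(1-t)\geq1-st$, the inequality (\ref{descent}) follows in both cases when $M\geq4$. When $M<4$ we get $\int h\geq1/10$ in both cases, using $t<4/5$ in the second. It remains to prove that $\int h\geq1-48/p^2$ when $M<4$.

Let $\vartheta$ be the product of the standard deviations of $F$ and $G$. We combine two bounds, in which $\vartheta$ occurs with opposite signs.

\medskip
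\noindent\textbf{First bound.} Let $\iota^2=-1$ in $\Z/p\Z$, and put $Z=\sum_\pm\sum_xF(x)G(\pm\iota x)$. By Cauchy--Schwarz, $Z\leq2p(1+\vartheta)$. Each nonzero class has $p-1$ representations as $x^2+y^2$, and zero has $2(p-1)$ representations other than $(0,0)$. Averaging (\ref{finitehyp}) over these representations gives
$$(p-1)\sum_nH(n)\geq(p^2-Z)+\frac{Z-32}2\geq p^2-p-p\vartheta-16.$$
Hence
\begin{equation}\label{first}
(p-1)\int h\geq p-1-\vartheta-16/p.
\end{equation}

\noindent\textbf{Second bound.} Let $M_1,M_2<4$ be the maxima of $F$ and $G$. For $0<\lambda<1$ the sets $X_\lambda=\{F^2>\lambda M_1^2\}$ and $Y_\lambda=\{G^2>\lambda M_2^2\}$ are nonempty. By the Cauchy--Davenport theorem, $x^2+y^2$ takes at least $(|X_\lambda|+|Y_\lambda|)/2-2$ nonzero values on $X_\lambda\times Y_\lambda$. At each of these, $H>\lambda M_1M_2$. Integrating over $\lambda$, we obtain
\begin{equation}\label{second}
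\int h\geq M_1M_2\Big(\frac{\E F^2}{2M_1^2}+\frac{\E G^2}{2M_2^2}-\frac2p\Big)\geq(\E F^2\,\E G^2)^{1/2}-\frac{32}p\geq1+\vartheta-\frac{32}p.
\end{equation}
The sum of (\ref{first}) and (\ref{second}) is $p\int h\geq p-48/p$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Consider first a single coordinate. At a prime which is not split, the inequality holds with constant $1$, by integrating (\ref{hyp}) and using the definition of $\rho_p$. In the real coordinate it holds with constant $4/\pi$, by polar coordinates. At a split prime it holds with constant $c_p$.

Now fix all coordinates of $a$ and $b$ except one. For almost every such choice we may apply the inequality in the remaining coordinate. The functions obtained by integrating out that coordinate therefore satisfy (\ref{hyp}) up to the corresponding constant. By induction we may take $c_0=\frac4\pi\prod_{p\text{ split}}c_p$, which is positive.
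\end{proof}

\section{Conclusion of the proof of Theorem \ref{main}}

We need one more ingredient: the lattice points on almost every circle are equidistributed in angle and in residue classes. For the angle alone this is due to K\'atai and K\"ornyei \cite{KK} and to Erd\H os and Hall \cite{EH}. We include a proof of the joint statement.

Identify $\C$ with $\R^2$ and $\Z_p[i]=\Z_p\otimes\Z[i]$ with $\Z_p^2$. Let $T_p$ be the group of elements of norm $1$ in $\Z_p[i]$, and let $n\in\Z_p$ be a nonzero norm. The set $\{z\in\Z_p[i]:z\bar z=n\}$ is a single $T_p$-orbit if $p$ is not split. If $p$ is split, it consists of $1+v_p(n)$ orbits, distinguished by the valuation of $z$ at a Gaussian prime above $p$. Give this set the $T_p$-invariant probability measure in which all orbits have equal mass. Let $\lambda_{t,n}$ be the product of these measures over $p\leq w$ with the uniform measure on the circle $|z|^2=t$ in $\C$.

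\begin{lemma}\label{circles}
Fix $w\geq2$ and a continuous function $\Psi$ on $\C\times\prod_{p\leq w}\Z_p[i]$. Put $\Psi_N(z)=\Psi(z/N,z)$ for $z\in\Z[i]$. Then
$$\sum_{n\in S,\ n\leq2N^2}\Big|\langle\Psi_N\rangle_n-\int\Psi\,d\lambda_{n/N^2,n}\Big|=o(\sigma_N).$$
\end{lemma}

\begin{proof}
Let $\mathbb T$ be the product of the unit circle and the $T_p$ for $p\leq w$. Write $n=dn'$, where $d$ is the part of $n$ composed of primes up to $w$, and fix $u_0$ of norm $n'$. As $v$ runs over the elements of norm $d$, the points $u_0v$ visit each $\mathbb T$-orbit of norm $n$ equally often. By (\ref{mult}) and uniform continuity, it is enough to show that the points $u/u_0$, with $|u|^2=n'$, become equidistributed in $\mathbb T$ for almost all $n$.

Let $\chi$ be a nontrivial character of $\mathbb T$. If $\chi(i)\neq1$, then the mean of $\chi(u/u_0)$ vanishes. Suppose that $\chi(i)=1$. By Hilbert's Theorem 90, $\mathbb T$ is generated by $i$ and the elements $z/\bar z$ with $z\in\C^\times\times\prod_{p\leq w}\Z_p[i]^\times$. So $\psi(z)=\chi(z/\bar z)$ is a nontrivial character, and its complex component depends only on the argument of $z$. By (\ref{mult}),
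$$\big|\E_{|u|^2=n'}\chi(u/u_0)\big|\leq\prod_{p=\pi\bar\pi,\ p\,\|\,n'}\frac{|1+\psi(\pi)|}2.$$
By Hecke's theorem \cite{Hec}, Gaussian primes are equidistributed in sectors and reduced residue classes. The factors on the right are therefore bounded away from $1$ on a set of split primes with divergent reciprocal sum. By Lemma \ref{prachar}, for every fixed $k$, almost all $n\in S$ are exactly divisible by at least $k$ of these primes. The lemma follows from Weyl's criterion.
\end{proof}

The map $(t,n)\mapsto\int\Psi\,d\lambda_{t,n}$ is bounded, and it is continuous at norms with no zero coordinate. So Lemmas \ref{prachar} and \ref{circles} give
\begin{equation}\label{mulimit}
\frac1{\sigma_N}\sum_{n\in S}\langle\Psi_N\rangle_n\to\int\Psi\,d\mu,\qquad\mu=\int\lambda_{t,n}\,dt\,d\rho(n),
\end{equation}
whenever $\Psi$ is supported where $|z|^2\leq2$.

Let us compute $\mu$. At every $p$, Haar measure on $\Z_p[i]$, conditioned on the norm, is the measure used to define $\lambda_{t,n}$. For split $p$ we have $\Z_p[i]\cong\Z_p\times\Z_p$ as rings, with norm $xy$. The norm then has density $(1-1/p)(1+v_p(n))$ with respect to $\rho_p$. For other $p$ it has law $\rho_p$. Thus $\mu$ has density $\pi^{-1}\prod_{p\leq w}k_p(a,b)$ with respect to Lebesgue and Haar measure, where
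$$k_p(a,b)=\frac{(1-1/p)^{-1}}{1+v_p(a^2+b^2)}\quad\text{for split }p,\qquad k_p=1\quad\text{otherwise}.$$
The next lemma shows that the large primes have little effect on product functions.

\begin{lemma}\label{tail}
Let $k=\prod_{w<p\leq w'}k_p$, and let $f,g$ be functions on $\prod_{w<p\leq w'}\Z_p$ bounded by $1$. Then, uniformly in $w'$,
$$\iint f(a)g(b)k(a,b)\,da\,db=\int f\int g+O(w^{-1/4}).$$
\end{lemma}

\begin{proof}
By two applications of Cauchy--Schwarz, the fourth power of the error is at most the mean of $\prod_{j,l\in\{0,1\}}(k(a_j,b_l)-1)$. For split $p$ write $k_p=(1-1/p)^{-1}(1-x_p)$. Then $0\leq x_p\leq1$, the mean of $x_p$ is $1/p$, and $x_p$ vanishes unless $p\mid a^2+b^2$. Any two of the four events $p\mid a_j^2+b_l^2$ occur together with probability at most $4/p^2$. So each subproduct of the $k_p(a_j,b_l)$ has mean $1+O(p^{-2})$. Each subproduct of the $k(a_j,b_l)$ therefore has mean $1+O(1/w)$, and the lemma follows on expanding.
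\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\delta$, and take a sequence of $N\to\infty$ and of sets $A,B\subset\square_N$ with $|A|/N\to\alpha\geq\delta$ and $|B|/N\to\beta\geq\delta$. It suffices to show that, along a subsequence,
\begin{equation}\label{goal}
\lim\frac{|A+B|}{\sigma_N}\geq c_0\alpha\beta.
\end{equation}

Let $A',B'\subset[N]$ be the sets of square roots, and put $\Omega=[0,1]\times\widehat\Z$. After passing to a subsequence, the measure with mass $1/N$ at each point $(a/N,a)$, for $a\in A'$, converges weakly. Its limit has a density $f:\Omega\to[0,1]$ with $\int f=\alpha$. In the same way $B'$ gives a function $g$ with $\int g=\beta$. By Lemma \ref{prachar}, we may also assume that the measure with mass $1/\sigma_N$ at each $(n/N^2,n)$, for $n\in A+B$, converges to $h\,dt\,d\rho$ with $0\leq h\leq1$. The left side of (\ref{goal}) is then $\int h\,dt\,d\rho$. Let $f_w,g_w,h_w$ be obtained by integrating out the coordinates $p>w$, with respect to $\rho_p$ in the case of $h$.

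Let $\Psi\geq0$ be a continuous function on $\Omega_w^2$ whose support projects into the open square $(0,1)^2$. For $F:\Z[i]\to\R$ put
$$I_N(F)=\frac1{\sigma_N}\sum_{n\in S}\langle\Psi_NF\rangle_n.$$
We estimate $I_N(1_{A'}\otimes1_{B'})$ from both sides. Only $n\in A+B$ contribute, so Lemma \ref{circles} gives
\begin{equation}\label{upper}
I_N(1_{A'}\otimes1_{B'})\leq\frac1{\sigma_N}\sum_{n\in A+B}\langle\Psi_N\rangle_n\to\int\Psi(a,b)\,h_w(a^2+b^2)\,d\mu.
\end{equation}

For the lower bound, choose continuous functions $f^{(j)},g^{(j)}:\Omega\to[0,1]$, each depending on finitely many coordinates, which tend to $f,g$ in $L^1$. Regard them as functions on $[N]$ through $a\mapsto(a/N,a)$. Then
$$\limsup_{N\to\infty}\|1_{A'}-f^{(j)}\|_{\lin}\leq\|f-f^{(j)}\|_{L^1},$$
and similarly for $B'$. Indeed, progressions of large difference contain few points, and weak convergence applies uniformly to those of bounded difference.

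We can approximate $\Psi$ uniformly by linear combinations of products of two indicator functions, each defined by an interval and a residue class. Multiplication by such an indicator function does not increase $\|\cdot\|_{\lin}$. Theorem \ref{transfer}(ii) therefore shows that
$$\lim_{j\to\infty}\limsup_{N\to\infty}\big|I_N(1_{A'}\otimes1_{B'})-I_N(f^{(j)}\otimes g^{(j)})\big|=0.$$
For fixed $j$, we evaluate the limit of $I_N(f^{(j)}\otimes g^{(j)})$ by (\ref{mulimit}), with some $w'\geq w$ in place of $w$. We then integrate out the primes in $(w,w']$ by Lemma \ref{tail}. Letting $j\to\infty$, we obtain
\begin{equation}\label{lower}
\liminf_{N\to\infty}I_N(1_{A'}\otimes1_{B'})\geq\int\Psi(a,b)\big(f_w(a)g_w(b)-Cw^{-1/4}\big)\,d\mu
\end{equation}
with an absolute constant $C$.

The function $\Psi$ was arbitrary, and $\mu$ has positive density almost everywhere on $\Omega_w^2$. Hence (\ref{upper}) and (\ref{lower}) imply that
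$$h_w(a^2+b^2)+Cw^{-1/4}\geq f_w(a)g_w(b)\qquad\text{for almost all }(a,b)\in\Omega_w^2.$$
Proposition \ref{local} now gives $\int h\,dt\,d\rho+2Cw^{-1/4}\geq c_0\alpha\beta$. Letting $w\to\infty$ proves (\ref{goal}), and with it the theorem.
\end{proof}

\end{document}
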